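\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newcommand{\N}{{\mathbb N}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{claim}{Claim}

\begin{document}

\title[The Solecki--Zhao theorem from Ramsey's theorem]{Partial orders with linear extensions:\\ a proof from Ramsey's theorem alone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Solecki and Zhao that finite partial orders with a fixed number of linear extensions
form a Ramsey class. The only result assumed is the classical finite Ramsey theorem.
\end{abstract}

\maketitle

\section{The theorem}\label{S:theo}

Ramsey theorems for partial orders are usually derived from substantial machinery: either the Graham--Rothschild (dual Ramsey) theorem,
or the Ne\v{s}et\v{r}il--R\"odl theorem together with the partite construction. This note shows that the theorem of Solecki and Zhao \cite{SZ},
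on partial orders with several linear extensions, requires neither.

{\em Throughout, orders are strict and $p$ is a fixed positive integer.}

A {\em structure} is a triple ${\mathcal X}=(X,P^X,\vec{L}^X)$, where $P^X$ is a partial order on $X$ and $\vec{L}^X=(L^X_0,\dots,L^X_{p-1})$
is a sequence of linear orders on $X$, all containing $P^X$. An {\em embedding} of one structure in another is an injection that preserves and
reflects each of the $p+1$ orders. Its image is called a {\em copy}. A {\em $d$-coloring} is a function into a set of $d$ colors.

\begin{theorem}[Solecki--Zhao \cite{SZ}]\label{T}
For all finite structures $\mathcal X$, $\mathcal Y$ and all $d>0$, there is a finite structure $\mathcal Z$ such that every $d$-coloring of
the copies of $\mathcal X$ in $\mathcal Z$ is constant on the copies of $\mathcal X$ lying in some one copy of $\mathcal Y$.
\end{theorem}

The case $p=1$ goes back to \cite{NR84, PTW, Fo, Sok}. Ma\v{s}ulovi\'c \cite{Ma} and Hubi\v{c}ka \cite{Hu} gave short deductions of this case from
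the Graham--Rothschild theorem, and proofs by the partite construction are in \cite{NR18} and \cite{HK}. For general $p$, the proof in \cite{SZ}
rests on a dual Ramsey theorem with constants. Arman and R\"odl \cite{AR} found a shorter argument, which takes the case $p=1$ as given.
The proof below treats all $p$ at once and assumes only Ramsey's theorem.

Several of its ideas are borrowed. The plan of removing obstructions to transitivity in order of length, and then taking a transitive closure,
is that of Ne\v{s}et\v{r}il and R\"odl \cite{NR18}, the closest earlier work. The device of giving each obstruction its own coordinate is adapted
from work on extending partial automorphisms by Hubi\v{c}ka, Kone\v{c}n\'y and Ne\v{s}et\v{r}il \cite[Section~8]{HKN}, which builds on that of
Hodkinson and Otto \cite{HO}. Lemma~\ref{L:prod} is a form of the standard product argument; compare \cite{NR78, Bo, SZ, AR}.
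What we add is the observation that this product argument is enough to introduce such coordinates without losing the Ramsey property.

Section~\ref{S:prod} contains the product lemma. In Section~\ref{S:bad}, we use it to remove the obstructions, and in Section~\ref{S:pr}
we deduce Theorem~\ref{T}. Section~\ref{S:rel} consists of comments and is not needed for the proof.

\section{A product lemma}\label{S:prod}

Fix $\mathcal X$, $\mathcal Y$ and $d$ as in Theorem~\ref{T}, and let $E$ be the set of all embeddings of $\mathcal X$ in $\mathcal Y$.
We identify $n\in\N$ with $\{0,\dots,n-1\}$ and write $V^X$ for the set of all functions from $X$ to $V$.

Two functions $g,h$ from the same set to $\N$ are {\em similar}, in symbols $g\sim h$, if, for all $a,b$,
\[
g(a)<g(b)\Longleftrightarrow h(a)<h(b).
\]
In that case, also $g(a)=g(b)$ if and only if $h(a)=h(b)$. We use Ramsey's theorem \cite{Ra} in the following form.

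\smallskip

\noindent Ramsey's Theorem.
{\em Given $D>0$ and $l$, there is $n$ such that, for each $D$-coloring of $n^X$, there is an $l$-element set $H\subseteq n$ such that
any two similar functions from $X$ to $H$ have the same color.}

\smallskip

\noindent This is the usual statement applied once for each of the finitely many similarity classes. Indeed, if the functions in a class take
$k$ values, then they correspond bijectively, through their ranges, to $k$-element sets.

Let $V$ be a finite set, with no structure on it. A family $F\subseteq V^Y$ is {\em Ramsey} if, for each $d$-coloring of $V^X$, there is $f\in F$
for which $\{f\circ e\colon e\in E\}$ is monochromatic. A {\em pattern} $h$ on $F$ assigns to each $f\in F$ a function $h_f\colon Y\to\N$ so that,
for all $f,f'\in F$ and $e,e'\in E$,
\begin{equation}\label{E:pat}
f\circ e=f'\circ e'\ \Longrightarrow\ h_f\circ e\sim h_{f'}\circ e'.
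\end{equation}

\begin{lemma}\label{L:prod}
Let $F\subseteq V^Y$ be Ramsey, and let $h^i$, $i\in I$, be finitely many patterns on $F$. Then, for some $n$, the family of all functions
\[
(f,(g_i)_{i\in I})\colon Y\to V\times n^I,\quad\text{where } f\in F \text{ and } g_i\sim h^i_f \text{ for all } i\in I,
\]
is Ramsey.
\end{lemma}

\begin{proof}
Suppose first that there is a single pattern $h$. Take $n$ from Ramsey's Theorem for $D=d^{|V^X|}$ and $l=|Y|$. Let $c$ be a $d$-coloring of
$(V\times n)^X=V^X\times n^X$. Color each $\eta\in n^X$ by the function $c(\,\cdot\,,\eta)$, and let $H\subseteq n$ be the set obtained for this coloring.
For each $f\in F$, pick $g_f\colon Y\to H$ with $g_f\sim h_f$. By \eqref{E:pat} and the choice of $H$, the color
\[
c(f\circ e,\, g_f\circ e)\qquad (f\in F,\ e\in E)
\]
depends only on the function $f\circ e$. It therefore defines a $d$-coloring of a subset of $V^X$, which we extend arbitrarily to $V^X$.
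As $F$ is Ramsey, there is $f\in F$ for which this color is the same for all $e\in E$. Then $(f,g_f)$ is as required.

Several patterns are handled one after another, since each pattern $h'$ on $F$ gives the pattern $(f,g)\mapsto h'_f$ on the new family.
At the end, take the largest $n$ used; this only enlarges the family, so it stays Ramsey.
\end{proof}

\section{Bad paths and their removal}\label{S:bad}

An injection $f\colon Y\to V$ {\em separates} a pair $(u,v)$ if $u=f(y)$ and $v=f(y')$ for some $y\not=y'$ for which $yP^Yy'$ fails.
The same definition, with $P^X$, applies to injections from $X$ to $V$.

Given a family $F\subseteq V^Y$ of injections, write $u\to v$ if $u=f(y)$ and $v=f(y')$ for some $f\in F$ and some $y,y'$ with $yP^Yy'$.
A {\em path} of $F$ of length $r\geq 1$ is a sequence
\[
v_0\to v_1\to\cdots\to v_r.
\]
It is {\em bad} if some member of $F$ separates $(v_0,v_r)$.

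To get rid of a shortest bad path, we add a coordinate that stays constant along each of its arrows, but differs at its two ends whenever they are separated.

\begin{lemma}\label{L:bad}
Let $r\geq 1$, and let $F\subseteq V^Y$ be a Ramsey family of injections with no bad paths of length $<r$. Then there are a finite set $W$,
a Ramsey family of injections $F'\subseteq W^Y$ with no bad paths of length $\leq r$, and a function $\pi\colon W\to V$ such that
$\pi\circ f'\in F$ for all $f'\in F'$.
\end{lemma}

\begin{proof}
Let $I$ be the finite set of bad paths of $F$ of length $r$. Consider $\gamma=(v_0,\dots,v_r)\in I$. Its terms are distinct, as otherwise it could be shortened.

\begin{claim}\label{Cl1}
If $f\in F$ separates $(v_0,v_r)$, then $v_j\not\in f(Y)$ for $0<j<r$.
\end{claim}

\noindent Proof of Claim~\ref{Cl1}. If $v_j\in f(Y)$, then, by transitivity of $P^Y$, $f$ separates $(v_0,v_j)$ or $(v_j,v_r)$.
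Either way, there is a bad path of length $<r$, and the claim follows.

\smallskip

For an injection $f$ from $Y$ or from $X$ to $V$, put
\[
h^\gamma_f(a)=
\begin{cases}
0, &\text{if } f(a)\not\in\{v_0,\dots,v_r\};\\
2, &\text{if } f(a)=v_r \text{ and $f$ separates } (v_0,v_r);\\
1, &\text{otherwise.}
\end{cases}
\]

\begin{claim}\label{Cl2}
For $f\in F$ and $e\in E$, we have $h^\gamma_f\circ e\sim h^\gamma_{f\circ e}$. In particular, $h^\gamma$ is a pattern on $F$.
\end{claim}

\noindent Proof of Claim~\ref{Cl2}. Since $e$ is an embedding, $f\circ e$ separates $(v_0,v_r)$ precisely when $f$ does and both $v_0$ and $v_r$
lie in the range of $f\circ e$. So the two functions are equal, except possibly when $f$ separates $(v_0,v_r)$ and the range of $f\circ e$ omits $v_0$ or $v_r$.
In that case, by Claim~\ref{Cl1}, $f\circ e$ sends at most one point of $X$ into $\{v_0,\dots,v_r\}$. Both functions are positive at this point, if there is one,
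and zero elsewhere. So they are similar, and the claim is proved.

\smallskip

Apply Lemma~\ref{L:prod} to the patterns $h^\gamma$, $\gamma\in I$. We get a Ramsey family $F'$ of functions from $Y$ to $W=V\times n^I$.
Let $\pi\colon W\to V$ be the projection. For $f'\in F'$, we have $\pi\circ f'\in F$; in particular, $f'$ is injective.

Suppose that $F'$ has a bad path of length $\leq r$. Its image under $\pi$ is a bad path of $F$ of the same length, so this length is $r$.
Denote the path by $(w_0,\dots,w_r)$ and its image by $\gamma=(v_0,\dots,v_r)\in I$. Let $t_j\in n$ be the coordinate of $w_j$ with index $\gamma$.

Fix $j<r$. Let $w_j\to w_{j+1}$ be witnessed by $f'\in F'$ and $yP^Yy'$, and put $f=\pi\circ f'$, so that $f(y)=v_j$ and $f(y')=v_{j+1}$.
If $f$ separated $(v_0,v_r)$, Claim~\ref{Cl1} would force $j=0$ and $j+1=r$, contradicting $yP^Yy'$. Hence $h^\gamma_f(y)=h^\gamma_f(y')=1$.
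As the coordinate of $f'$ with index $\gamma$ is similar to $h^\gamma_f$, we get $t_j=t_{j+1}$. Thus, $t_0=t_r$.

On the other hand, some $f'\in F'$ separates $(w_0,w_r)$, say with $f'(y)=w_0$ and $f'(y')=w_r$. Then $f=\pi\circ f'$ separates $(v_0,v_r)$, so
$h^\gamma_f(y)=1$ and $h^\gamma_f(y')=2$. This gives $t_0<t_r$, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{T}}\label{S:pr}

The family consisting of the one function from $Y$ to a one-point set is Ramsey. For $i<p$, assign to this function the map
$y\mapsto|\{z\in Y\colon zL^Y_iy\}|$. This is a pattern, since the composition of this map with any $e\in E$ is strictly increasing with respect to $L^X_i$.
So, by Lemma~\ref{L:prod}, there is $n$ for which
\[
F_0=\{(g_0,\dots,g_{p-1})\colon Y\to n^p \mid \text{each } g_i \text{ is strictly increasing with respect to } L^Y_i\}
\]
is Ramsey. Its members are injective, as $p>0$.

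Starting with $F_0$, apply Lemma~\ref{L:bad} for $r=1,\dots,n$ in turn, and compose the resulting functions $\pi$. We obtain a finite set $Z$,
a Ramsey family of injections $F\subseteq Z^Y$ with no bad paths of length $\leq n$, and $\rho=(\rho_0,\dots,\rho_{p-1})\colon Z\to n^p$ with
$\rho\circ f\in F_0$ for all $f\in F$. Since each $L^Y_i$ contains $P^Y$, the arrows of $F$ satisfy
\begin{equation}\label{E:inc}
u\to v\ \Longrightarrow\ \rho_i(u)<\rho_i(v)\text{ for all } i<p.
\end{equation}
So every path of $F$ has length $<n$, and $F$ has no bad paths at all.

Let $P^Z$ be the transitive closure of $\to$. Let $L^Z_i$ order $Z$ linearly by the value of $\rho_i$, with ties broken arbitrarily.
By \eqref{E:inc}, $P^Z$ is contained in each $L^Z_i$, so ${\mathcal Z}=(Z,P^Z,\vec{L}^Z)$ is a structure. Each $f\in F$ preserves all $p+1$ orders by
construction. It reflects the linear orders because it preserves them, and it reflects the partial order because no path is bad.
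Thus, $F$ consists of embeddings of $\mathcal Y$ in $\mathcal Z$.

Given a $d$-coloring of the copies of $\mathcal X$ in $\mathcal Z$, give each embedding of $\mathcal X$ in $\mathcal Z$ the color of its image, and color the
rest of $Z^X$ arbitrarily. Take $f\in F$ with $\{f\circ e\colon e\in E\}$ monochromatic. Then $f(Y)$ is a copy of $\mathcal Y$, and the copies of $\mathcal X$ in it
are the images of the functions $f\circ e$, $e\in E$. They all have one color. \qed

\section{On the relationship with earlier proofs}\label{S:rel}

Our bad paths are essentially the bad quasicycles of \cite{NR18}. The induction in that paper starts from the Ne\v{s}et\v{r}il--R\"odl theorem, and each of its steps
is a partite lemma followed by a partite construction. Here each step is one application of Lemma~\ref{L:prod}. Moreover, we allow bad paths of length $1$,
that is, pairs related in one image of $Y$ and unrelated in another. For this reason, no structural Ramsey theorem is needed to start the induction: its work is
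done by the case $r=1$ of Lemma~\ref{L:bad}.

The route through \cite{AR} and either \cite{Ma} or \cite{Hu} has three stages: the Graham--Rothschild theorem, itself usually derived from the Hales--Jewett
theorem; a coding of partial orders and their embeddings by parameter words; and a product construction that passes from one linear extension to $p$ of them.
Above, Lemmas~\ref{L:prod} and~\ref{L:bad} replace the first two stages entirely, and the third shrinks to the choice of $F_0$.

Finally, the same argument gives the extension of Theorem~\ref{T} due to Dragani\'c and Ma\v{s}ulovi\'c \cite{DM}, in which there are several partial orders,
each contained in at least one of the linear orders, with a prescribed system of inclusions. One applies Lemma~\ref{L:bad} $n$ times for each partial order in turn.
Bad paths project to bad paths, so later steps do not undo earlier ones, and the transitive closures inherit the prescribed inclusions.

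\begin{thebibliography}{99}

\bibitem{AR} A. Arman, V. R\"odl, {\em Note on a Ramsey theorem for posets with linear extensions}, Electron. J. Combin. 24(4) (2017), Paper 4.36.

\bibitem{Bo} M. Bodirsky, {\em New Ramsey classes from old}, Electron. J. Combin. 21(2) (2014), Paper 2.22.

\bibitem{DM} N. Dragani\'c, D. Ma\v{s}ulovi\'c, {\em A Ramsey theorem for multiposets}, arXiv:1705.11090.

\bibitem{Fo} W. L. Fouch\'e, {\em Symmetry and the Ramsey degree of posets}, Discrete Math. 167/168 (1997), 309--315.

\bibitem{HO} I. Hodkinson, M. Otto, {\em Finite conformal hypergraph covers and Gaifman cliques in finite structures}, Bull. Symbolic Logic 9 (2003), 387--405.

\bibitem{Hu} J. Hubi\v{c}ka, {\em Big Ramsey degrees using parameter spaces}, arXiv:2009.00967.

\bibitem{HK} J. Hubi\v{c}ka, M. Kone\v{c}n\'y, {\em Twenty years of Ne\v{s}et\v{r}il's classification programme of Ramsey classes}, arXiv:2501.17293.

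\bibitem{HKN} J. Hubi\v{c}ka, M. Kone\v{c}n\'y, J. Ne\v{s}et\v{r}il, {\em All those EPPA classes (strengthenings of the Herwig--Lascar theorem)}, arXiv:1902.03855.

\bibitem{Ma} D. Ma\v{s}ulovi\'c, {\em Pre-adjunctions and the Ramsey property}, European J. Combin. 70 (2018), 268--283.

\bibitem{NR78} J. Ne\v{s}et\v{r}il, V. R\"odl, {\em A simple proof of the Galvin--Ramsey property of the class of all finite graphs and a dimension of a graph}, Discrete Math. 23 (1978), 49--55.

\bibitem{NR84} J. Ne\v{s}et\v{r}il, V. R\"odl, {\em Combinatorial partitions of finite posets and lattices---Ramsey lattices}, Algebra Universalis 19 (1984), 106--119.

\bibitem{NR18} J. Ne\v{s}et\v{r}il, V. R\"odl, {\em Ramsey partial orders from acyclic graphs}, Order 35 (2018), 293--300.

\bibitem{PTW} M. Paoli, W. T. Trotter, J. W. Walker, {\em Graphs and orders in Ramsey theory and in dimension theory}, in: Graphs and Order (Banff, 1984), Reidel, 1985, 351--394.

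\bibitem{Ra} F. P. Ramsey, {\em On a problem of formal logic}, Proc. London Math. Soc. 30 (1930), 264--286.

\bibitem{Sok} M. Soki\'c, {\em Ramsey properties of finite posets}, Order 29 (2012), 1--30.

\bibitem{SZ} S. Solecki, M. Zhao, {\em A Ramsey theorem for partial orders with linear extensions}, European J. Combin. 60 (2017), 21--30.

\end{thebibliography}

\end{document}
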